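\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\res}{res}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\jac}{\mathbf{r}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{On the socle of a parabolically induced representation}
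\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field, and let $\rho$ be any smooth irreducible representation of a general linear group over $D$. We prove that, for every irreducible $\pi$, the socle of the induced representation $\pi\times\rho$ has length at most $d(\rho)^2$. Here $d(\rho)$ is the exponential growth rate of the lengths of the powers of $\rho$. It is always finite, and it equals $1$ exactly when $\pi\times\rho$ has a unique irreducible submodule for all $\pi$. We also bound the Jordan--H\"older multiplicities of the irreducible submodules, explicitly and independently of $\pi$. This second bound extends to symplectic and odd orthogonal groups.
\end{abstract}
\maketitle

\noindent{\bf MSC codes:} 22E50, 20C08.

\section*{Introduction}

Let $D$ be a central division algebra over a non-Archimedean local field $F$, and let $\pi$ and $\rho$ be irreducible representations of general linear groups over $D$. Suppose that $\rho$ is attached to unlinked segments, any two of which are equal or disjoint. M\'inguez proved \cite[Th\'eor\`eme 5.1]{Mi} that the induced representation $\pi\times\rho$ then has exactly one irreducible submodule, and that this submodule has multiplicity one. He asked whether uniqueness holds for all $\rho$.

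His theorem was extended to ladder representations in \cite{LM1}. By the method of Kang, Kashiwara, Kim and Oh \cite{KKKO1,KKKO2}, it was then extended to every $\rho$ such that $\rho\times\rho$ is irreducible \cite{LM2}. Such a $\rho$ is called \emph{$\square$-irreducible}. Recently Droschl \cite{Dr} showed that rigid components of Lusztig's nilpotent varieties give $\square$-irreducible representations, and identified the submodule in that case; see also \cite{LM4}. Some hypothesis is needed, because Leclerc \cite{Le} found an irreducible $\rho$ whose square is a direct sum of two irreducible representations. These theorems do not control the socle when neither factor is $\square$-irreducible.

We therefore study the following problem. \emph{Fix an arbitrary irreducible $\rho$. As $\pi$ runs through the irreducible representations of all the groups $\GL_m(D)$, how large can the socle of $\pi\times\rho$ be, and with what multiplicities can its constituents occur in $\pi\times\rho$?}

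Write $\ell$ for the length and $\rho^k$ for the product of $k$ copies of $\rho$. Put
\[
d(\rho)=\lim_{k\to\infty}\ell(\rho^k)^{1/k},\qquad m_\tau=\dim\Hom(\tau,\pi\times\rho)\quad(\tau\text{ irreducible}).
\]
Our main result (Theorem \ref{main}) has no hypothesis on $\pi$ or $\rho$ other than irreducibility:
\[
\ell\big(\soc(\pi\times\rho)\big)\ \le\ \sum_\tau m_\tau^2\ \le\ \dim\Hom(\rho\times\pi,\pi\times\rho)\ \le\ d(\rho)^2 .
\]
If $\rho$ is $\square$-irreducible then $d(\rho)=1$, so the uniqueness statements above are special cases. Let $n$ be the number of terms of the cuspidal support of $\rho$, and let $h$ be the length of the longest segment contained in it. We also prove the following.
\begin{enumerate}
\item The bound is finite: $d(\rho)\le h^n$ (Corollary \ref{finite}).
\item The multiplicities in the Jordan--H\"older series are bounded independently of $\pi$ as well (Theorem \ref{explicit}):
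\[
\sum_\tau m_\tau\,[\pi\times\rho:\tau]\le\Big(\frac{h+1}{2}\Big)^{2n}.
\]
With an extra factor $2^n$, this holds for symplectic and split odd orthogonal groups of every rank (Theorem \ref{classical}).
\item The representation $\pi\times\rho$ has a unique irreducible submodule for every $\pi$ \emph{only if} $\rho$ is $\square$-irreducible (Theorem \ref{converse}). This determines all the $\rho$ for which the question of \cite{Mi} has a positive answer. The converse was known when multiplicity one is assumed in addition to uniqueness \cite[\S3.2]{LM3}.
\item Leclerc's representation has $d(\rho)=2$. Hence the socle of $\pi\times\rho$ has length at most $4$, whatever $\pi$ is (Proposition \ref{leclerc}).
\end{enumerate}

The bound on intertwining operators holds for all $\rho$ of finite length, and in that generality the exponent $2$ is optimal. For the length of the socle, there are examples where it equals $d(\rho)$, with $d(\rho)$ arbitrarily large. I have not been able to decide whether $d(\rho)$ itself is always an upper bound (Question \ref{open}). The constant in (2) equals $1$ when $h=1$, but it does not recover multiplicity one for a general $\square$-irreducible $\rho$.

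Let me indicate what is borrowed. The number $d(\rho)$ is the analogue of the growth dimension of an object of a tensor category \cite{CEO}. Lemma \ref{compose} is a bilinear strengthening of a non-vanishing statement that comes from \cite[Lemma 3.1]{KKKO1} and was adapted to $p$-adic groups in \cite[\S2]{LM2}. For a quantum affine algebra of fixed rank, highest weight theory bounds the socle of a tensor product of simple modules in terms of the dimension of one factor. That bound is the closest analogue of ours, but it is large even for a segment. Earlier work on socles for classical groups, such as \cite{LT,At}, gives finer information for special classes of representations.

Section \ref{prelim} fixes the notation. Section \ref{lemmas} derives two lemmas from the geometric lemma, and Section \ref{klr} recalls what we need about quiver Hecke algebras. The main theorem is proved in Section \ref{number}, by applying the two lemmas to high powers of $\rho$. Section \ref{expl} obtains the explicit bounds from total positivity. Section \ref{unique} characterizes uniqueness, and Section \ref{example} treats Leclerc's example and sharpness. Classical groups are treated in the appendix.

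\section{Preliminaries}\label{prelim}

Put $G_n=\GL_n(D)$. All representations are smooth, complex and of finite length. We write $\Irr$ for the set of classes of irreducible representations of all the $G_n$, $n\ge0$. We denote by $\widetilde X$ the contragredient of $X$, and by $[X:\tau]$ the multiplicity of $\tau$ in a composition series of $X$. Normalized parabolic induction is denoted by $\times$, and $X^k$ is the product of $k$ copies of $X$. The normalized Jacquet functor for the standard parabolic subgroup of type $(n_1,\dots,n_s)$ is $\jac_{(n_1,\dots,n_s)}$, or just $\jac$. Evaluation at the identity gives Frobenius reciprocity:
\begin{equation}\label{frob}
\Hom(X,Y\times Z)\simeq\Hom(\jac(X),Y\otimes Z).
\end{equation}

Let $\cR=\bigoplus_n\cR_n$ be the sum of the Grothendieck groups of the $G_n$, with real coefficients. It is a graded commutative ring under $\times$. We write $x\le y$ if $y-x$ is a non-negative combination of irreducible representations. A linear operator is \emph{positive} if it preserves this order.

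To an irreducible cuspidal $\sigma$ is attached a character $\nu_\sigma$ such that, for $\sigma'$ irreducible cuspidal, $\sigma\times\sigma'$ is reducible exactly when $\sigma'=\nu_\sigma^{\pm1}\sigma$. The \emph{line} of $\sigma$ is $\{\nu_\sigma^i\sigma:i\in\mathbb Z\}$. A \emph{segment} of length $h$ is a set $\Delta=\{\sigma,\nu_\sigma\sigma,\dots,\nu_\sigma^{h-1}\sigma\}$. The ring $\cR$ is generated by the essentially square-integrable representations $\delta(\Delta)$ attached to the segments \cite{Ta1}.

Every irreducible representation is a product of irreducible representations supported on distinct lines, and every such product is irreducible. Representations supported on distinct lines commute under $\times$. If $X_j$ and $Y_j$ are supported on the $j$-th of several distinct lines, then
\begin{equation}\label{lines}
\Hom(X_1\times\dots\times X_s,\,Y_1\times\dots\times Y_s)\simeq\bigotimes_j\Hom(X_j,Y_j).
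\end{equation}

For $\alpha\in\Irr$, let $|\alpha|$ be the number of terms of the cuspidal support $\supp(\alpha)$, counted with multiplicity. Let $w(X)$ be the total number of cuspidal composition factors of all the Jacquet modules $\jac_{(n_1,\dots,n_s)}(X)$ with $n_i\ge1$; we put $w=1$ on the irreducible representation of $G_0$. The function $w$ is additive. Casselman's duality, the geometric lemma \cite{BZ} and the transitivity of Jacquet functors give, for $\alpha,\beta\in\Irr$,
\begin{gather}
1\le w(\alpha)=w(\widetilde\alpha)\le|\alpha|!,\qquad
w(\alpha\times\beta)=\binom{|\alpha|+|\beta|}{|\beta|}w(\alpha)w(\beta),\label{w1}\\
[\jac(X):\alpha\otimes\beta]\,w(\alpha)w(\beta)\le w(X).\label{w2}
\end{gather}

\begin{defi}
The \emph{growth rate} of a non-zero representation $X$ is
\[
d(X)=\lim_{k\to\infty}\ell(X^k)^{1/k}=\sup_{k\ge1}\ \ell(X^k)^{1/k}\in[1,\infty].
\]
\end{defi}
The limit exists and equals the supremum because $\ell(X\times Y)\ge\ell(X)\ell(Y)$. Clearly $d(\widetilde X)=d(X)$ and $d(X^k)=d(X)^k$.

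\section{Two consequences of the geometric lemma}\label{lemmas}

\begin{lemma}\label{compose}
Let $\pi$ be irreducible and let $A,B,C,E$ be representations. The linear map
\begin{align*}
\Hom(C\times\pi,E)\otimes\Hom(A,\pi\times B)&\longrightarrow\Hom(C\times A,E\times B),\\
g\otimes f&\longmapsto(g\times1_B)\circ(1_C\times f)
\end{align*}
is injective.
\end{lemma}

\begin{proof}
Say $C$, $\pi$, $B$ are representations of $G_c$, $G_m$, $G_b$. For a representation $W$ of $G_m\times G_b$, let $C\times W$ be the representation of $G_{c+m}\times G_b$ obtained by inducing in the first variable.

Restrict functions from $G_{c+m+b}$ to $G_{c+m}\times G_b$ and apply the projection $A\to\jac_{(m,b)}(A)$. This defines a morphism
\[
\res:\jac_{(c+m,b)}(C\times A)\longrightarrow C\times\jac_{(m,b)}(A).
\]
It is surjective, being the quotient attached to the closed orbit in the geometric lemma. Let $\bar f:\jac_{(m,b)}(A)\to\pi\otimes B$ correspond to $f$ under \eqref{frob}. Since \eqref{frob} is evaluation at the identity, $(g\times1)\circ(1\times f)$ corresponds to
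\[
(g\otimes1_B)\circ(C\times\bar f)\circ\res:\ \jac_{(c+m,b)}(C\times A)\longrightarrow E\otimes B.
\]

Suppose that $\sum_{i=1}^s g_i\otimes f_i$ lies in the kernel, with the $g_i$ linearly independent. As $\pi$ is irreducible, the image of
\[
\bar f=(\bar f_1,\dots,\bar f_s):\jac_{(m,b)}(A)\longrightarrow\pi\otimes B^{\oplus s}
\]
is $\pi\otimes K$ for a submodule $K$ of $B^{\oplus s}$. Induction is exact and $\res$ is onto, so $(C\times\bar f)\circ\res$ has image $(C\times\pi)\otimes K$. Therefore
\[
\sum_i g_i(v)\otimes b_i=0\qquad\text{for all }v\in C\times\pi,\ (b_1,\dots,b_s)\in K.
\]
For any linear form $\lambda$ on $B$ we get $\sum_i\lambda(b_i)g_i=0$, so every $\lambda(b_i)$ vanishes. Hence $K=0$ and all the $f_i$ are zero.
\end{proof}

\begin{lemma}\label{binomial}
For $\pi,\alpha,\alpha'\in\Irr$ we have
\[
\dim\Hom(\alpha'\times\pi,\pi\times\alpha)\le\binom{|\alpha|+|\pi|}{|\pi|}.
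\]
\end{lemma}

\begin{proof}
We may assume that the space is non-zero, so that $|\alpha|=|\alpha'|$. Let $b$ be the binomial coefficient. By \eqref{frob}, \eqref{w2} and \eqref{w1}, the dimension is at most
\[
[\jac(\alpha'\times\pi):\pi\otimes\alpha]\le\frac{w(\alpha'\times\pi)}{w(\pi)w(\alpha)}=b\,\frac{w(\alpha')}{w(\alpha)}.
\]
The space is also isomorphic to $\Hom(\widetilde\pi\times\widetilde\alpha,\widetilde{\alpha'}\times\widetilde\pi)$, for which the same argument gives the bound $b\,w(\alpha)/w(\alpha')$. One of the two bounds is at most $b$.
\end{proof}

\section{Quiver Hecke algebras}\label{klr}

Fix a segment $\Delta$ of length $h$. Consider the category of representations all of whose composition factors have their cuspidal support in $\Delta$. It is monoidally equivalent to the category of finite-dimensional modules over the complex quiver Hecke algebras of type $A_h$ on which the polynomial generators $x_k$ act nilpotently. This combines the passage to affine Hecke algebras \cite{Se,SS} with \cite[\S3.2]{Ro}. We identify the two categories and write $\times$ for the convolution product. The cuspidal representations in $\Delta$ correspond to the one-dimensional modules $L(i)$.

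Quiver Hecke algebras are graded, and $q$ denotes the shift which raises degrees by one. We use the following facts.

\begin{enumerate}
\item[(Q1)] There is an exact contravariant duality $X\mapsto X^\star$, which reverses degrees on graded modules. It satisfies $(X\times Y)^\star\simeq Y^\star\times X^\star$, up to a shift in the graded case. Every simple module $L$ has a grading for which $L^\star\simeq L$. See \cite{LV} and \cite[\S1.1]{KKKO1}. With this grading on $L$, we say that a composition factor $q^aL$ has \emph{degree} $a$.

\item[(Q2)] In a graded module, the composition factors of smallest degree form a semisimple quotient, and those of largest degree form a semisimple submodule. Indeed, by \cite{VV} each of our algebras is graded Morita equivalent to the Ext-algebra of a sum of simple perverse sheaves. That algebra is non-negatively graded and semisimple in degree $0$.

\item[(Q3)] If $M\times M$ is simple, then so are all the $M^k$ \cite[Corollary 3.4]{KKKO1}.

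\item[(Q4)] For a dominant weight $\Lambda$, let $C_\Lambda$ be the determinantial module $\mathsf M(w_0\Lambda,\Lambda)$. For every simple $S$, the module $C_\Lambda\times S$ is simple and isomorphic to $S\times C_\Lambda$. Indeed $C_\Lambda$ has simple square and is central \cite[\S5]{KKOP}, which implies the simplicity by \cite[\S3]{KKKO1}.

\item[(Q5)] For every simple $M$, there are a simple $N$ and a weight $\Lambda$ such that $C_\Lambda$ is a quotient of $N\times M$. Indeed, for $\Lambda$ large, $M$ is a module over the cyclotomic quotient attached to $\Lambda$. The simple modules over these quotients form the finite crystal $B(\Lambda)$ \cite{LV}, whose lowest element is $C_\Lambda$. So $C_\Lambda$ is a quotient of some $L(i_1)\times\dots\times L(i_k)\times M$, and we can take for $N$ a suitable composition factor of $L(i_1)\times\dots\times L(i_k)$.
\end{enumerate}

\begin{lemma}\label{switch}
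For all $\pi,\rho,\tau\in\Irr$,
\[
\dim\Hom(\tau,\pi\times\rho)=\dim\Hom(\rho\times\pi,\tau)=\dim\Hom(\widetilde\tau,\widetilde\rho\times\widetilde\pi).
\]
\end{lemma}

\begin{proof}
The first equality reduces to a single line by \eqref{lines}, and there it follows from (Q1). The second is obtained by taking contragredients.
\end{proof}

The constants attached to $\rho$ below do not change when $\rho$ is replaced by $\widetilde\rho$. So each of our bounds holds for both submodules and quotients, and for both $\pi\times\rho$ and $\rho\times\pi$.

\section{The number of submodules}\label{number}

\begin{theorem}\label{main}
Let $\pi\in\Irr$.
\begin{enumerate}
\item For all non-zero representations $X$ and $X'$,
\[
\dim\Hom(X'\times\pi,\pi\times X)\le d(X')\,d(X).
\]
\item Let $\rho\in\Irr$, and put $m_\tau=\dim\Hom(\tau,\pi\times\rho)$ for $\tau\in\Irr$. Then
\[
\sum_\tau m_\tau^2\le\dim\Hom(\rho\times\pi,\pi\times\rho)\le d(\rho)^2.
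\]
In particular $\soc(\pi\times\rho)$ has length at most $d(\rho)^2$, and no irreducible representation occurs in it more than $d(\rho)$ times.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $V_k=\Hom(X'^{\,k}\times\pi,\pi\times X^k)$. To $g\in V_1$ and $f\in V_k$ we attach the composite
\[
X'\times X'^{\,k}\times\pi\xrightarrow{\ 1\times f\ }X'\times\pi\times X^k\xrightarrow{\ g\times1\ }\pi\times X\times X^k.
\]
By Lemma \ref{compose} this defines an injection $V_1\otimes V_k\to V_{k+1}$. Hence
\[
(\dim V_1)^k\le\dim V_k.
\]

Choose $n$ such that $|\alpha|\le n$ for every composition factor $\alpha$ of $X$. Every composition factor $\alpha$ of $X^k$ then has $|\alpha|\le kn$. Take composition series of $X^k$ and $X'^{\,k}$. Since $\times$ is exact and $\Hom$ is left exact in each variable, Lemma \ref{binomial} gives
\[
\dim V_k\le\ell(X'^{\,k})\,\ell(X^k)\binom{kn+|\pi|}{|\pi|}.
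\]
As $\pi$ is fixed, the binomial coefficient is a polynomial in $k$. We take $k$-th roots and let $k$ tend to infinity.

(2) The socle of $\pi\times\rho$ is $\bigoplus_\tau\tau^{\oplus m_\tau}$. By Lemma \ref{switch}, the cosocle of $\rho\times\pi$ is isomorphic to it. So the morphisms $\rho\times\pi\to\pi\times\rho$ with semisimple image form a space of dimension $\sum_\tau m_\tau^2$. Now apply (1) with $X=X'=\rho$.
\end{proof}

\begin{remark}
If $\rho$ is attached to pairwise unlinked segments, then so is every $\rho^k$, and $d(\rho)=1$. This gives the uniqueness in \cite[Th\'eor\`eme 5.1]{Mi}. By (Q3), the same argument applies to every $\square$-irreducible $\rho$.
\end{remark}

\section{Explicit bounds}\label{expl}

Fix $\rho\in\Irr$ with $n=|\rho|\ge1$. Let $J$ be the set of cuspidal representations occurring in $\supp(\rho)$. It is the disjoint union of the maximal segments that it contains. If $\sigma$ is the $i$-th element of a maximal segment of length $l$, put
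\[
a(\sigma)=i(l+1-i).
\]
Let $h$ be the largest of these lengths. Define
\[
B(\rho)=\frac{w(\rho)}{n!}\prod_{\sigma\in\supp(\rho)}a(\sigma),
\]
the product being taken with multiplicities. Then $B(\widetilde\rho)=B(\rho)$ and, by \eqref{w1}, $B(\rho)\le((h+1)/2)^{2n}$.

\begin{theorem}\label{explicit}
For every $\pi\in\Irr$,
\[
\sum_{\tau\in\Irr}\dim\Hom(\tau,\pi\times\rho)\,[\pi\times\rho:\tau]\le B(\rho).
\]
\end{theorem}

The proof shows that a submodule $\tau$ cannot be much smaller than $\pi$, when size is measured by a suitable weighted sum of Jacquet modules.

Let $\sigma$ be an irreducible cuspidal representation of $G_p$, and let $X$ be a representation. Let $\sigma\otimes e_\sigma[X]$ be the sum of the composition factors of $\jac_{(p,\ast)}(X)$ of the form $\sigma\otimes\beta$. By the geometric lemma, $e_\sigma$ is a derivation of $\cR$. It is positive and lowers the degree. Put $e_\sigma^{(m)}=e_\sigma^m/m!$. The only irreducible representation whose support consists of $m$ copies of $\sigma$ is $\sigma^m$, and $w(\sigma^m)=m!$. So $\sigma^m\otimes e_\sigma^{(m)}[X]$ is the sum of the composition factors of $\jac_{(mp,\ast)}(X)$ of the form $\sigma^m\otimes\beta$. In particular $e_\sigma^{(m)}[X]$ has integer coefficients.

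Next, let $\sigma\otimes\cE_\sigma X$ be the largest quotient of $\jac_{(p,\ast)}(X)$ on which $G_p$ acts by a direct sum of copies of $\sigma$. By \eqref{frob},
\begin{equation}\label{adj}
\Hom(\cE_\sigma X,Y)\simeq\Hom(X,\sigma\times Y).
\end{equation}
Thus $\cE_\sigma$ is a left adjoint, and it is right exact. The next lemma is a variant of the standard analysis of $i$-restriction for Hecke algebras \cite[Chapters 4--5]{Kl}.

\begin{lemma}\label{nil}
For all $m\ge0$ we have $e_\sigma^{(m)}[\cE_\sigma X]\le e_\sigma^{(m+1)}[X]$.
\end{lemma}

\begin{proof}
We first check that $\cE_\sigma(\sigma^{m+1})\simeq\sigma^m$. Under the equivalence of Section \ref{klr}, $\sigma^{m+1}$ is the simple module of the nil-Hecke algebra on $m+1$ strands. As a $\CC[x_1,\dots,x_{m+1}]$-module it is the coinvariant algebra of $S_{m+1}$. Induction is isomorphic to coinduction with the factors reversed \cite[Theorem 2.2]{LV}. Hence, by \eqref{adj}, $\cE_\sigma$ takes the cokernel of $x_{m+1}$. This cokernel has dimension $m!$, so it is the simple module $\sigma^m$.

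Now $\jac_{(mp,\ast)}(\cE_\sigma X)$ is obtained from $\jac_{((m+1)p,\ast)}(X)$ by applying $\cE_\sigma$ in the first variable. Indeed, both constructions are left adjoint to the same induction functor. By right exactness,
\[
[\jac_{(mp,\ast)}(\cE_\sigma X)]\le\sum[\cE_\sigma\alpha]\otimes\beta,
\]
where $\alpha\otimes\beta$ runs over the composition factors of $\jac_{((m+1)p,\ast)}(X)$. The factor $\sigma^m$ occurs in $\cE_\sigma\alpha$ only if $\alpha=\sigma^{m+1}$, and then exactly once. Comparing the terms of the form $\sigma^m\otimes\beta$ gives the lemma.
\end{proof}

Consider the positive ring automorphism of $\cR$
\[
T=\exp\Big(\sum_{\sigma\in J}e_\sigma\Big).
\]
If $\alpha\in\Irr$ is supported in $J$, the component of degree $0$ of $T[\alpha]$ is $w(\alpha)/|\alpha|!$.

\begin{lemma}\label{factor}
For every $\sigma\in J$ we have $T=T_\sigma\circ\exp(e_\sigma/a(\sigma))$, where $T_\sigma$ is a product of operators $\exp(te_{\sigma'})$ with $t>0$ and $\sigma'\in J$. In particular $T_\sigma$ is positive.
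\end{lemma}

\begin{proof}
The derivation $e_\sigma$ sends $\delta(\Delta)$ to $\delta(\Delta\setminus\{\sigma\})$ if $\sigma$ is the last element of $\Delta$, and to $0$ otherwise. It follows that
\[
[e_\sigma,[e_\sigma,e_{\sigma'}]]=0,\qquad\text{and}\qquad[e_\sigma,e_{\sigma'}]=0\ \text{ if }\sigma'\neq\nu_\sigma^{\pm1}\sigma,
\]
because the left sides are derivations which vanish on the generators $\delta(\Delta)$. So operators coming from different maximal segments of $J$ commute. We may therefore assume that $J$ is a single segment $\{\sigma_1,\dots,\sigma_l\}$ and that $\sigma=\sigma_i$.

Let $E_j$ be the matrix unit in position $(j,j+1)$, of size $l+1$. The relations above are Serre's. Hence $E_j\mapsto e_{\sigma_j}$ integrates to an action on $\cR$ of the group of real upper unitriangular matrices. The operator $T$ is the action of $u=\exp(E)$, where $E=\sum_jE_j$.

The matrix $u$ lies in the totally positive part of this group. Thus, for every reduced word $(j_1,\dots,j_N)$ of the longest element $w_0$ of $S_{l+1}$, there is a factorization
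\begin{equation}\label{tp}
u=\exp(t_1E_{j_1})\cdots\exp(t_NE_{j_N}),\qquad t_1,\dots,t_N>0;
\end{equation}
see \cite[\S\S2, 5]{Lu} and \cite{BFZ}. Choose a word with $j_N=i$, and write $u=u'\exp(tE_i)$ with $t=t_N$. It remains to show that $t=1/a$, where $a=i(l+1-i)$.

In $\bigwedge^{l+1-i}\RR^{l+1}$, consider the lowest weight vector $v=\epsilon_{i+1}\wedge\dots\wedge\epsilon_{l+1}$. Let $\xi$ be the coordinate along the highest weight vector $\epsilon_1\wedge\dots\wedge\epsilon_{l+1-i}$. We have $Ev=E_iv$ and $E_i^2v=0$. Moreover $\xi(E^kv)\ne0$ if and only if $k=a$.

Let $B^-$ be the lower triangular Borel subgroup. Then $u'\in B^-w_0s_iB^-$, and $w_0s_i$ does not send the lowest weight to the highest one. So $\xi(u'v)=0$, and
\[
\xi(uv)=t\,\xi(u'E_iv)=t\,\xi(uEv).
\]
The left side is $\xi(E^av)/a!$ and the right side is $t\,\xi(E^av)/(a-1)!$. Thus $t=1/a$.
\end{proof}

\begin{proposition}\label{harnack}
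For $\sigma\in J$ and any representation $X$,
\[
T[\cE_\sigma X]\le a(\sigma)\,T[X].
\]
\end{proposition}

\begin{proof}
Put $t=1/a(\sigma)$. By Lemma \ref{nil},
\[
\exp(te_\sigma)[\cE_\sigma X]\le\sum_{m\ge0}t^me_\sigma^{(m+1)}[X]\le t^{-1}\exp(te_\sigma)[X].
\]
Apply the positive operator $T_\sigma$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By Lemma \ref{switch}, it suffices to prove the statement for $\rho\times\pi$. Put
\[
m_\tau=\dim\Hom(\tau,\rho\times\pi),\qquad\mu=\sum_\tau m_\tau[\rho\times\pi:\tau].
\]
Embed $\rho$ in a product $\sigma_1\times\dots\times\sigma_n$ of cuspidal representations, and put $A=\prod_ja(\sigma_j)$. By \eqref{adj},
\[
m_\tau\le\dim\Hom(\cE_{\sigma_n}\cdots\cE_{\sigma_1}\tau,\pi).
\]
Hence $m_\tau[\pi]\le[\cE_{\sigma_n}\cdots\cE_{\sigma_1}\tau]$. Applying $T$ and using Proposition \ref{harnack} $n$ times, we get $m_\tau T[\pi]\le A\,T[\tau]$. Multiply by $[\rho\times\pi:\tau]$ and sum over $\tau$:
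\begin{equation}\label{key}
\mu\,T[\pi]\le A\,T[\rho\times\pi].
\end{equation}
Now $T[\rho\times\pi]=T[\rho]\times T[\pi]$, and the component of degree $0$ of $T[\rho]$ is $w(\rho)/n!$. Compare the two sides of \eqref{key} in the lowest degree in which $T[\pi]$ is non-zero. This gives $\mu\le A\,w(\rho)/n!=B(\rho)$.
\end{proof}

\begin{corollary}\label{finite}
We have $d(\rho)\le h^n$.
\end{corollary}

\begin{proof}
Apply \eqref{tp} to each maximal segment of $J$, with the reduced word $(1;\,2,1;\,\dots;\,l,\dots,1)$. This writes $T$ as a product of operators $\exp(te_\sigma)$ with $t>0$, in which each $\sigma\in J$ occurs at most $h$ times. Let $T'$ be the same product with every $t$ replaced by $1$. Let $\chi(X)$ be the component of degree $0$ of $T'[X]$.

Then $\chi$ is a ring homomorphism, with non-negative integer values on representations. For $\alpha\in\Irr$ supported in $J$, the component of degree $0$ of $T[\alpha]$ is non-zero. Since $T$ and $T'$ are positive combinations of the same monomials in the $e_\sigma$, we get $\chi(\alpha)\ge1$. Also $\chi(\sigma)\le h$ for $\sigma\in J$, so $\chi(\rho)\le h^n$. Hence $\ell(\rho^k)\le\chi(\rho)^k\le h^{nk}$.
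\end{proof}

\section{Uniqueness of the submodule}\label{unique}

\begin{theorem}\label{converse}
For $\rho\in\Irr$, these three properties are equivalent:
\begin{enumerate}
\item $\pi\times\rho$ has a unique irreducible submodule for every $\pi\in\Irr$;
\item $\rho\times\rho$ is irreducible;
\item $d(\rho)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) implies (3) by (Q3), applied on each line. (3) implies (1) by Theorem \ref{main}.

Suppose that (2) fails. Then it fails for the factor of $\rho$ on some line, and it suffices to disprove (1) for that factor. In view of Lemma \ref{switch}, we must prove the following in the setting of Section \ref{klr}: \emph{if $M$ is simple and $M\times M$ is not, then there is a simple $N'$ such that the socle of $M\times N'$ is not simple.} From now on all modules are graded and all morphisms are homogeneous.

Let $a\le b$ be the smallest and largest degrees of the composition factors of $M\times M$. By (Q2) there is a simple quotient $q^aL$. By (Q1), $M\times M$ is self-dual up to a shift, so it has a submodule $q^bL$. Composing, we obtain an endomorphism $\phi$ of $M\times M$ of degree $j=b-a\ge0$. Its image is simple, so $\phi$ is not a scalar.

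By (Q5), choose a simple $N$ and a surjection $p:N\times M\to C$, with $C=C_\Lambda$. Dually there is an injection $\iota:C\to M\times N$. For $\psi\in\End(M\times M)$, let $\Theta(\psi)$ be the composite
\begin{multline*}
N\times M\times C\xrightarrow{\,1\times1\times\iota\,}N\times M\times M\times N\\
\xrightarrow{\,1\times\psi\times1\,}N\times M\times M\times N\xrightarrow{\,p\times1\times1\,}C\times M\times N.
\end{multline*}
The linear map $\Theta$ is injective. Indeed, if $\psi\ne0$, then $g=(p\times1)\circ(1\times\psi)$ is non-zero by Lemma \ref{compose} with $\pi=M$. By the same lemma, so is $\Theta(\psi)=(g\times1)\circ(1\times\iota)$.

By (Q4), the modules $N'=N\times C$ and $S=C\times C$ are simple. Up to shifts, (Q4) also identifies the source of $\Theta(\psi)$ with $X=N'\times M$ and its target with $X'=M\times N'$. The morphism $\Theta(1)=p\times\iota$ has image $S$. Choose the shifts so that $\Theta(1)$ has degree $0$ and its image is a factor of degree $0$. Then $\Theta(\phi)$ has degree $j$.

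Assume that $X'$ has a simple socle. By (Q1), $X$ then has a simple cosocle, and $\Theta(1)$ shows that both are $S$. By (Q2), all the other composition factors of $X'$ have negative degree. The image $I$ of $\Theta(\phi)$ is a non-zero submodule of $X'$ with cosocle $q^jS$. Since $j\ge0$, this forces $j=0$.

Now $I$ contains the socle $S$ of $X'$, has cosocle $S$, and has only one composition factor of degree $0$. So $I=S$. Therefore $\Theta(\phi)$ is a multiple of $\Theta(1)$. As $\Theta$ is injective, $\phi$ is a scalar, which is a contradiction.
\end{proof}

\section{Application to Leclerc's representation}\label{example}

Take $D=F$. Write $[a,b]$ for the segment $\{|\cdot|^a,\dots,|\cdot|^b\}$ and $Z$ for Zelevinsky's parametrization. Let
\[
\rho=Z([1,2]+[-1,1]+[0,0]+[-2,-1]).
\]
By \cite{Le} (see \cite[\S3.2]{LM3}), $\rho\times\rho=\tau\oplus\zeta$ with $\tau$ and $\zeta$ irreducible and non-isomorphic, and
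\[
\zeta=Z([-1,2]+[-2,1])\times Z([1,2]+[0,1]+[-1,0]+[-2,-1]).
\]
For the segment $[-2,2]$, this $\zeta$ is the module $C_{\Lambda_2+\Lambda_4}$ of (Q4).

\begin{proposition}\label{leclerc}
For this $\rho$ and all $k\ge1$,
\[
\ell(\rho^k)\le2^k\qquad\text{and}\qquad\dim\End(\rho^k)\ge\frac1{k+1}\binom{2k}{k}.
\]
Consequently $d(\rho)=2$, and $\soc(\pi\times\rho)$ has length at most $4$ for every $\pi\in\Irr$.
\end{proposition}

\begin{proof}
We use the $R$-matrices $R_{X_z,Y}:X_z\times Y\to Y\times X_z$ of \cite[\S1.2]{KKKO1}. They are natural in $X$ and $Y$ and compatible with products. Let $c\in\End(\rho\times\rho)$ be the leading coefficient of $R_{\rho_z,\rho}$ at $z=0$. Up to sign, it is also that of $R_{\rho,\rho_z}$. The composite of these two $R$-matrices is a scalar polynomial in $z$ \cite[\S3.2]{KKKO2}, so $c^2$ is a scalar. But $c$ is not a scalar \cite[Corollary 3.3]{KKKO1}. As $\End(\rho\times\rho)=\CC\times\CC$, we may rescale $c$ to be $1$ on $\tau$ and $-1$ on $\zeta$.

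By naturality and compatibility with products, the copies of $c$ define an action of $S_k$ on $\rho^k$. For the same reasons, if $X\subset\rho^a$ and $Y\subset\rho^b$ are submodules, the exchange of the two blocks in $S_{a+b}$ carries $X\times Y$ onto $Y\times X$. We can thus form Schur functors of $\rho$ and of its powers.

The module $\bigwedge^3\rho$ is contained in both $\zeta\times\rho$ and $\rho\times\zeta$, which are simple by (Q4). These two submodules of $\rho^3$ are distinct, because $\rho\times\zeta\to\rho^3\to\tau\times\rho$ is non-zero by Lemma \ref{compose}. So $\bigwedge^3\rho=0$. By Schur--Weyl duality, $\CC[S_k]$ then acts on $\rho^k$ through its image $A_k$ in $\End((\CC^2)^{\otimes k})$. In particular $\bigwedge^m(\rho^k)=0$ for $m>2^k$.

We now argue as in \cite{De}. Let $\alpha_1,\dots,\alpha_m$ be the factors of a composition series of $\rho^k$. This series induces an $S_m$-stable filtration of $(\rho^k)^m$. The associated graded module is the sum of the $\alpha_{i_1}\times\dots\times\alpha_{i_m}$, and $S_m$ permutes these summands. The orbit of $\alpha_1\times\dots\times\alpha_m$ is free, so $\bigwedge^m(\rho^k)\ne0$. Hence $\ell(\rho^k)=m\le2^k$.

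No symmetric power $\mathrm{Sym}^j\rho$ vanishes. Otherwise, since $\bigwedge^3\rho=0$, all Schur functors of large degree would vanish on $\rho$, and so would $\rho^k$ for large $k$. By Pieri's rule and $\bigwedge^3\rho=0$, the Schur functor of the partition $(j+i,i)$ takes the value $\mathrm{Sym}^j\rho\times\zeta^i\ne0$ on $\rho$. So $A_k$ acts faithfully on $\rho^k$. Its dimension is the Catalan number in the statement.

Finally $\dim\End(\rho^k)\le\ell(\rho^k)^2$, so $d(\rho)=2$. The last assertion follows from Theorem \ref{main}.
\end{proof}

\begin{remark}
(1) Take $X=X'=\rho^k$, and let $\pi$ be the irreducible representation of $G_0$. The bound $4^k$ of Theorem \ref{main}(1) is then attained up to a factor $O(k^{3/2})$. So the exponent $2$ in $d(X)^2$ cannot be lowered, even for powers of an irreducible representation. Equality holds when $X=X'$ is a direct sum of copies of one cuspidal representation.

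(2) Let $\rho_j$ be the product of $j$ twists of $\rho$ lying on distinct lines. It is irreducible, with $n=8j$, $h=5$ and $d(\rho_j)=2^j$. Moreover $\rho_j\times\rho_j$ is semisimple of length $2^j$. So the socle can have length $d(\rho_j)$. This also shows that, for fixed $h\ge5$, the exponential dependence on $n$ in Theorem \ref{explicit} is unavoidable.
\end{remark}

The gap between these examples and Theorem \ref{main}(2) leaves one point open.

\begin{question}\label{open}
Is $\ell(\soc(\pi\times\rho))\le d(\rho)$ for all $\pi,\rho\in\Irr$?
\end{question}

\appendix
\section{Classical groups}

Let $D=F$, of characteristic different from $2$. Let $(H_m)_{m\ge0}$ be either the series $\mathrm{Sp}_{2m}(F)$ or the split series $\mathrm{SO}_{2m+1}(F)$. Write $\rho\rtimes\pi$ for normalized induction from a standard Levi subgroup $G_p\times H_m$.

\begin{theorem}\label{classical}
Let $\rho\in\Irr$ with $n=|\rho|\ge1$. For every $m$ and every irreducible representation $\pi$ of $H_m$,
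\[
\sum_\tau\dim\Hom(\tau,\rho\rtimes\pi)\,[\rho\rtimes\pi:\tau]\le2^nB(\rho),
\]
where $\tau$ runs over the irreducible representations. The factor $2^n$ can be omitted if $\supp(\rho)$ and $\supp(\widetilde\rho)$ are disjoint.
\end{theorem}

\begin{proof}
Define $e_\sigma$, $\cE_\sigma$ and $T$ for the groups $H_m$ as in Section \ref{expl}, using the Jacquet functors for the Levi subgroups $G_p\times H_{m-p}$. The adjunction \eqref{adj} holds with $\rtimes$ in place of $\times$. Lemma \ref{nil} holds with the same proof, which only involves the general linear factor.

By transitivity of Jacquet functors, a monomial in the $e_\sigma$ is computed by applying the same monomial to the general linear factor of a Jacquet module. So the Serre relations still hold, and therefore so do Lemma \ref{factor} and Proposition \ref{harnack}. Let $\mu$ be the sum in the statement. As in \eqref{key}, with the same constant $A$,
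\begin{equation}\label{key2}
\mu\,T[\pi]\le A\,T[\rho\rtimes\pi].
\end{equation}

For $\alpha\in\cR$, let $e'_\sigma\alpha\otimes\widetilde\sigma$ be the sum of the terms of $\jac_{(\ast,p)}(\alpha)$ of the form $\beta\otimes\widetilde\sigma$. Tadi\'c's formula for Jacquet modules \cite{Ta2} gives
\[
e_\sigma(\alpha\rtimes y)=(e_\sigma\alpha+e'_\sigma\alpha)\rtimes y+\alpha\rtimes e_\sigma y.
\]
Put $e=\sum_{\sigma\in J}e_\sigma$ and $e'=\sum_{\sigma\in J}e'_\sigma$. Then
\[
T[\rho\rtimes\pi]=\exp(e+e')[\rho]\rtimes T[\pi].
\]
The component of degree $0$ of $\exp(e+e')[\rho]$ is $(e+e')^n[\rho]/n!$. Each of the $2^n$ monomials of degree $n$ in $e$ and $e'$ takes a value at most $w(\rho)$ on $[\rho]$. If $\supp(\rho)$ and $\supp(\widetilde\rho)$ are disjoint, only $e^n$ contributes. We conclude by comparing the two sides of \eqref{key2} in the lowest rank in which $T[\pi]$ is non-zero.
\end{proof}

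For a self-dual cuspidal $\rho$ the bound is $2$. It is attained by the principal series of $\mathrm{SL}_2(F)$ induced from a character of order two.

\end{document}
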